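\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{topsep=3pt,itemsep=1pt,parsep=0pt}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of Global Strong Solvability\\
for the Ternary Maxwell--Stefan Diffusion System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Bothe's theorem that the ideal ternary Maxwell--Stefan diffusion system
has a unique global strong solution, in every dimension, for all positive constant frictions and
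all compatible nonnegative data. One integration by parts removes the second spectral root from
the energy inequality for the first. The resulting scalar inequality forces each root to have a
limit at every point of a finite terminal time slice. Continuity and scalar $L_p$ theory then
suffice to continue the solution. The argument needs no entropy stabilization, logarithmic
estimate, H\"older estimate or symmetrizer. Repeated frictions and absent species are covered
by the same continuation step.
\end{abstract}

\medskip
\noindent\textbf{Keywords.}
Maxwell--Stefan diffusion; cross-diffusion; global strong solutions; De Giorgi method.

\smallskip
\noindent\textbf{2020 Mathematics Subject Classification.}
35K51, 35K59 (primary); 35B65, 35D35 (secondary).

\section{Introduction and main result}\label{sec:intro}

The Maxwell--Stefan equations describe diffusion in a mixture whose species exert friction on
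one another. They form a strongly coupled quasilinear parabolic system. Local strong solutions
were constructed by Bothe~\cite{Bothe2011} and Herberg--Meyries--Pr\"uss--Wilke~\cite{HMPW},
global weak solutions by J\"ungel--Stelzer~\cite{JS}, and partial regularity is due to
Braukhoff--Raithel--Zamponi~\cite{BRZ}. For three species with two equal frictions,
Boudin--Grec--Salvarani~\cite{BGS} obtained global smooth solutions.

Bothe~\cite{BotheTernary} recently settled the ternary problem for arbitrary frictions, by the
method he had introduced for additive frictions in~\cite{BotheAdditive}. A second proof, for
strictly positive data and $d\ge2$, is contained in his work on the affine Darken
class~\cite{BotheDarken}; see also~\cite{BotheDarcy} for a related model with Darcy flow.
Both proofs study the roots of a characteristic polynomial. In~\cite{BotheTernary}, truncated
entropies for these roots are stabilized with the mixing entropy, and a logarithmic estimate and
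a De Giorgi argument on boundary caps give H\"older continuity. Local symmetrization, conormal
Schauder estimates, maximal regularity for frozen systems and an abstract continuation theorem
complete the argument. The proof in~\cite{BotheDarken} follows the same plan.

Our purpose is to shorten this chain. We keep Bothe's roots and his unstabilized cubic
truncations. The main new observation is that these truncations already satisfy a closed scalar
energy inequality, because the only term containing the gradient of the other root can be
integrated by parts. We also aim only at continuity up to the terminal time, which is easier to
prove than a H\"older estimate and is enough for continuation. Apart from the trace, Poincar\'e and
Gagliardo--Nirenberg inequalities, the only results we quote are the local theory and the $L_p$
theory of one scalar linear equation. Both are stated in Section~\ref{sec:local}.

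Let $\Omega\subset\R^d$ have outer normal $\nu$. The problem is
\begin{equation}\label{eq:MS}
\begin{gathered}
 \partial_ty_i+\Div J_i=0,\qquad
 \nabla y_i=\sum_{j\ne i}f_{ij}(y_iJ_j-y_jJ_i)\qquad(i=1,2,3),\\
 \sum_iy_i=1,\qquad \sum_iJ_i=0,\qquad J_i\cdot\nu=0\ \text{ on }\partial\Omega,\qquad y(0)=y^0 .
\end{gathered}
\end{equation}
For $p>d+2$ and $t_0<t_1$ put
\[
 \E(t_0,t_1)=W_p^1(t_0,t_1;L_p(\Omega))\cap L_p(t_0,t_1;W_p^2(\Omega)).
\]
This space embeds into $C([t_0,t_1];W_p^{2-2/p}(\Omega))$ and hence into
$C([t_0,t_1];C^1(\overline\Omega))$, so it is stable under composition with smooth functions.
We use the same symbols for vector-valued functions. A \emph{strong solution} on $[0,T)$ belongs
to $\E(0,T')$ for every $T'<T$ and satisfies \eqref{eq:MS} almost everywhere. It is
\emph{global} if $T=\infty$. It is \emph{classical for positive times} if it lies in
$C^1((0,T);C(\overline\Omega))\cap C((0,T);C^2(\overline\Omega))$ and satisfies the equations
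and the boundary condition pointwise for $t>0$.

\begin{theorem}[Global strong solvability; {\cite[Theorem~1.1]{BotheTernary}}]\label{thm:main}
Let $d\ge1$, $0<\alpha_0<1$ and $p>d+2$. Let $\Omega\subset\R^d$ be a bounded connected domain of
class $C^{2+\alpha_0}$, and let $f_{ij}=f_{ji}>0$ be constants. Assume
\begin{equation}\label{eq:data}
 y^0\in W_p^{2-2/p}(\Omega;\R^3),\qquad y_i^0\ge0,\qquad\sum_iy_i^0=1,\qquad
 \partial_\nu y^0=0\ \text{ on }\partial\Omega .
\end{equation}
Then \eqref{eq:MS} has exactly one global strong solution. It is nonnegative and classical for
positive times. Each component with $\int_\Omega y_i^0>0$ is strictly positive on
$(0,\infty)\times\overline\Omega$.
\end{theorem}

\paragraph{Outline of the proof.}
Suppose that the maximal existence time $T$ is finite.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item Sections~\ref{sec:model}--\ref{sec:spectral} attach a quadratic polynomial to the solution.
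Either its coefficients solve a heat equation, or its two roots stay uniformly apart.
\item In the second case, Section~\ref{sec:energy} proves a weighted energy inequality for each
root separately.
\item Section~\ref{sec:DG} shows that any function satisfying this inequality extends
continuously to $t=T$.
\item Section~\ref{sec:continuation} applies scalar $L_p$ theory, first to the roots and then to
the concentrations, and restarts the solution at $T$.
\end{enumerate}

\section{Model and algebraic reduction}\label{sec:model}

Put $\ell_1=f_{23}$, $\ell_2=f_{13}$, $\ell_3=f_{12}$, and number the species so that
$\ell_1\le\ell_2\le\ell_3$. Following~\cite{BotheTernary}, define $\Lambda$ and $\Pi$ by
\begin{equation}\label{eq:P}
 P_k:=\sum_iy_i\prod_{j\ne i}(k-\ell_j)=k^2-\Lambda k+\Pi,\qquad k\in\R .
\end{equation}
Thus $\Lambda=\sum_i\ell_i-\sum_i\ell_iy_i$ and $\Pi=\ell_1\ell_2\ell_3\sum_iy_i/\ell_i$.
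For $y\ge0$ we have $\Pi\ge\ell_1\ell_2>0$. The first identity below is the Darken form of the
system; see~\cite{BD,BotheDarken}.

\begin{lemma}[Scalar form of the equations]\label{lem:algebra}
A nonnegative strong solution satisfies $\partial_\nu y=0$ and, for all $i$ and all $k\in\R$,
\begin{align}
 \partial_ty_i&=\Div\frac{\ell_i\nabla y_i+y_i\nabla\Lambda}{\Pi},\label{eq:yi}\\
 \partial_tP_k&=\Div\frac{k\nabla P_k+P_k\nabla\Lambda}{\Pi},\label{eq:Pk}\\
 \Pi_t&=\Delta\Lambda,\qquad \Lambda_t=\Div G,\qquad\text{where }
 G:=\frac{\Lambda\nabla\Lambda-\nabla\Pi}{\Pi}.\label{eq:LP}
\end{align}
\end{lemma}

\begin{proof}
Since $\ell_if_{ij}=\ell_1\ell_2\ell_3/\ell_j$ for $j\ne i$, the friction law reads
\[
 \ell_i\nabla y_i=y_iW-\Pi J_i,\qquad W:=\ell_1\ell_2\ell_3\sum_jJ_j/\ell_j .
\]
Summation over $i$ gives $W=-\nabla\Lambda$. This proves \eqref{eq:yi}, and shows that the no-flux
condition is equivalent to $\partial_\nu y=0$. Now multiply \eqref{eq:yi} by
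$\prod_{j\ne i}(k-\ell_j)$ and sum. The product $(k-\ell_i)\prod_{j\ne i}(k-\ell_j)$ does not
depend on $i$, and $\sum_i\nabla y_i=0$. Hence $\ell_i$ may be replaced by $k$ in the sum, which
gives \eqref{eq:Pk}. The vector field on the right of \eqref{eq:Pk} equals $\nabla\Lambda-kG$, and
comparing powers of $k$ gives \eqref{eq:LP}.
\end{proof}

\section{Local strong theory and linear estimates}\label{sec:local}

The first quoted result is \cite[Theorems~3.2--3.4]{HMPW}, specialized to unit molar masses, unit
density and no reactions.

\begin{proposition}[Local theory]\label{prop:local}
Under the hypotheses of Theorem~\ref{thm:main}, problem \eqref{eq:MS} has a unique maximal strong
solution, defined on an interval $[0,T_{\max})$. It is nonnegative and classical for positive
times. If $y_i^0\not\equiv0$, then $y_i>0$ on $(0,T_{\max})\times\overline\Omega$.
\end{proposition}

The masses $\int_\Omega y_i$ are conserved, so $y_i^0\equiv0$ implies $y_i\equiv0$.
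The second result is the scalar Neumann case of \cite[Theorem~2.1]{DHP}; see also
\cite[Chapter~IV, \S9]{LSU}.

\begin{proposition}[Scalar $L_p$ theory]\label{prop:linear}
Let $Q=(t_0,t_1)\times\Omega$ be bounded, let $a\in C(\overline Q)$ be strictly positive, and let
$b\in L_\infty(Q;\R^d)$. For $g\in L_p(Q)$ and $w_0\in W_p^{2-2/p}(\Omega)$ with
$\partial_\nu w_0=0$, the problem
\[
 w_t-a\Delta w-b\cdot\nabla w=g,\qquad\partial_\nu w=0,\qquad w(t_0)=w_0
\]
has a unique solution $w\in\E(t_0,t_1)$, and
$\|w\|_{\E(t_0,t_1)}\le C\bigl(\|g\|_{L_p(Q)}+\|w_0\|_{W_p^{2-2/p}}\bigr)$.
\end{proposition}

Extending $g$ by zero and using uniqueness, we see that the same constant works on every
interval $(t_0,t')$ with $t'<t_1$.

All that remains of Theorem~\ref{thm:main} is the claim $T_{\max}=\infty$. From now on we assume
that $T:=T_{\max}$ is finite, and we put $t_*=T/2$. The solution is classical on $[t_*,T)$.

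\section{Spectral coordinates}\label{sec:spectral}

By \eqref{eq:P},
\[
 P_{\ell_1}\ge0,\qquad P_{\ell_2}=-(\ell_2-\ell_1)(\ell_3-\ell_2)\,y_2,\qquad P_{\ell_3}\ge0 .
\]
Proposition~\ref{prop:local} therefore leaves two possibilities:
\begin{enumerate}[label=\textup{(\Alph*)}]
\item $P_{\ell_2}\equiv0$, which happens if two frictions coincide or $y_2^0\equiv0$;
\item $\ell_1<\ell_2<\ell_3$, and $P_{\ell_2}<0$ on $(0,T)\times\overline\Omega$.
\end{enumerate}
In case (A), $\Pi=\ell_2\Lambda-\ell_2^2$, so \eqref{eq:LP} becomes the heat equation
$\ell_2\Lambda_t=\Delta\Lambda$. We return to this case in the final proof and assume (B) until
then. In case (B) the polynomial $k\mapsto P_k$ has real roots $u<\ell_2<v$, and $\Lambda=u+v$,
$\Pi=uv$.

\begin{lemma}[Separation of the roots]\label{lem:separation}
There is $\delta>0$ such that, on $[t_*,T)\times\overline\Omega$,
\[
 u\in I_u:=[\ell_1,\ell_2-\delta],\qquad v\in I_v:=[\ell_2+\delta,\ell_3].
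\]
\end{lemma}

\begin{proof}
By compactness there is $\delta\in(0,\ell_2)$ such that $P_k(t_*)\le0$ on $\overline\Omega$ for
$k=\ell_2\pm\delta$. For these $k$, testing \eqref{eq:Pk} with $(P_k)_+$ and using Young's
inequality gives
\[
 \frac{\mathrm d}{\mathrm dt}\int_\Omega(P_k)_+^2
 \le\frac{\|\nabla\Lambda(t)\|_\infty^2}{2k\ell_1\ell_2}\int_\Omega(P_k)_+^2 .
\]
The coefficient is bounded on compact subintervals of $[t_*,T)$, so $P_k\le0$ on
$[t_*,T)\times\overline\Omega$. This means $u\le\ell_2-\delta$ and $v\ge\ell_2+\delta$.
The other two bounds follow from $P_{\ell_1},P_{\ell_3}\ge0$.
\end{proof}

In particular the roots are smooth functions of $(\Lambda,\Pi)$ along the solution. They inherit
the regularity of $y$ and the Neumann condition. Let $w$ be either root and $z$ the other one.
Then
\[
 G=\frac{\nabla w}{z}+\frac{\nabla z}{w},\qquad
 \Pi_t-w\Lambda_t=(z-w)w_t,\qquad
 \nabla\Lambda-wG=\frac{z-w}{z}\nabla w .
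\]
By \eqref{eq:LP}, $\Pi_t-w\Lambda_t=\Div(\nabla\Lambda-wG)+G\cdot\nabla w$. Hence
\begin{equation}\label{eq:root}
 (z-w)\,w_t=\Div\Bigl(\frac{z-w}{z}\nabla w\Bigr)+G\cdot\nabla w .
\end{equation}

\section{One-sided truncations and the energy inequality}\label{sec:energy}

For $x\in\overline\Omega$ and $0<\rho\le1$ define the weight
\[
 \chi(\xi)=\chi_{x,\rho}(\xi):=\exp\Bigl(-\sqrt{1+|\xi-x|^2/\rho^2}\,\Bigr).
\]
It satisfies
\begin{equation}\label{eq:weight}
 e^{-1-|\xi-x|/\rho}\le\chi(\xi)\le e^{-|\xi-x|/\rho},\qquad
 |\nabla\chi|\le\rho^{-1}\chi,\qquad |D^2\chi|\le C\rho^{-2}\chi .
\end{equation}
We write $s_\pm=\max\{\pm s,0\}$. In this section constants depend only on $\Omega$, the
frictions and $\delta$.

\begin{proposition}[Scalar energy inequality]\label{prop:energy}
Let $w\in\{u,v\}$, $k\in I_w$, and $r=(w-k)_\pm$ with either sign. Then
\begin{equation}\label{eq:energy}
 \int_\Omega r^2(t)\,\chi_{x,\rho}+\int_s^t\!\!\int_\Omega|\nabla r|^2\chi_{x,\rho}
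 \le C_0\int_\Omega r^2(s)\,\chi_{x,\rho}
\end{equation}
whenever $x\in\overline\Omega$, $0<\rho\le1$, $t_*\le s\le t<T$ and $t-s\le2\rho^2$.
\end{proposition}

\begin{proof}
Let $\sigma=\pm1$ be the constant sign of $z-w$, and put $a=|z-w|/z$. By
Lemma~\ref{lem:separation}, the functions $a,w,z,|z-w|$ lie between positive constants, and $r$ is
bounded. Set
\[
 F:=r^2\Bigl(|z-w|+\tfrac23\,\sigma(w-k)\Bigr).
\]
This is twice the pure Euler--Poisson--Darboux truncation of \cite[Section~5]{BotheTernary}.
If $\sigma(w-k)<0$, then $k$ lies between $w$ and $z$, so $|w-k|\le|z-w|$. In all cases,
therefore,
\begin{equation}\label{eq:comparable}
 \tfrac13|z-w|\,r^2\le F\le Cr^2 .
\end{equation}
Write $r^2=\phi(w)$ with $\phi(s)=(s-k)_\pm^2$. The derivative of $\frac23(s-k)\phi(s)$ is
$2\phi(s)$, so
\[
 F_t=\sigma\phi'(w)(z-w)w_t+\sigma\phi(w)\Lambda_t .
\]
Test \eqref{eq:root} with the Lipschitz function $\sigma\phi'(w)\chi$, test $\Lambda_t=\Div G$ with
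$\sigma\phi(w)\chi$, and add. The two terms containing $\chi\,G\cdot\nabla\phi(w)$ cancel, and the
boundary terms vanish. Inserting $G=\nabla w/z+\nabla z/w$ in the remaining term gives
\begin{equation}\label{eq:identity}
 \frac{\mathrm d}{\mathrm dt}\int_\Omega F\chi+2\int_\Omega a|\nabla r|^2\chi
 =-\int_\Omega\Bigl(2ar\nabla r+\frac{\sigma r^2}{z}\nabla w\Bigr)\cdot\nabla\chi
  -\sigma\int_\Omega X\cdot\nabla z,
\end{equation}
where $X:=r^2\nabla\chi/w$. Since $r|\nabla w|=r|\nabla r|$, the first integral on the right is at
most $C\rho^{-1}\int_\Omega r|\nabla r|\chi$ in absolute value.

The key point is that $X$ does not involve $z$. Integration by parts, the bound on $z$, the trace
inequality in $W_1^1(\Omega)$ and \eqref{eq:weight} give
\begin{align*}
 \Bigl|\int_\Omega X\cdot\nabla z\Bigr|
 &=\Bigl|\int_{\partial\Omega}zX\cdot\nu-\int_\Omega z\Div X\Bigr|\\
 &\le C\int_\Omega\bigl(|X|+|\nabla X|\bigr)
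 \le C\int_\Omega\bigl(\rho^{-1}r|\nabla r|+\rho^{-2}r^2\bigr)\chi .
\end{align*}
By Young's inequality and \eqref{eq:comparable}, there is $c>0$ with
\[
 \frac{\mathrm d}{\mathrm dt}\int_\Omega F\chi+c\int_\Omega|\nabla r|^2\chi
 \le C\rho^{-2}\int_\Omega F\chi .
\]
Gronwall's lemma on $[s,t]$ and \eqref{eq:comparable} yield \eqref{eq:energy}.
\end{proof}

\section{De Giorgi estimates and continuity at the terminal time}\label{sec:DG}

This section makes no use of the system. We assume only that
$w\in C([t_*,T);C^1(\overline\Omega))$ takes values in a compact interval $I$ and satisfies
\eqref{eq:energy} for all $k\in I$, both signs, and all $x,\rho,s,t$ as in
Proposition~\ref{prop:energy}. The function $-w$ then satisfies the same hypothesis.

Both steps below adapt De Giorgi's ideas \cite{DG,LSU}; see \cite{CV,Guerand} for parabolic
versions. Iteration on sets shrinking to a point is familiar from~\cite{KM}. Because the
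weights have no cutoff, \eqref{eq:energy} contains no additive error term. This is what makes the
factor $C_0$ harmless and a logarithmic estimate unnecessary.

\begin{lemma}[Pointwise bound by an earlier time slice]\label{lem:pointwise}
There is $C_1=C_1(\Omega,C_0)$ such that
\[
 (w(t,x)-k)_+^2\le C_1\rho^{-d}\int_\Omega(w(s)-k)_+^2\,\chi_{x,\rho}
\]
whenever $k\in I$, $x\in\overline\Omega$, $0<\rho\le1$, $t_*\le s<t<T$ and
$\rho^2\le t-s\le2\rho^2$.
\end{lemma}

\begin{proof}
Let $q=2+2/d$. The Gagliardo--Nirenberg inequality
$\|g\|_q\le C\|g\|_{W_2^1}^\theta\|g\|_2^{1-\theta}$ on $\Omega$, with $\theta=d/2-d/q$, implies
\begin{equation}\label{eq:sobolev}
 \rho^{-d}\int_\Omega|g|^q
 \le C\Bigl(\rho^{-d}\int_\Omega\bigl(g^2+\rho^2|\nabla g|^2\bigr)\Bigr)^{1+1/d},
 \qquad0<\rho\le1 .
\end{equation}
By continuity we may assume $x\in\Omega$. We may also assume $h:=\frac12(w(t,x)-k)>0$. Put
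\[
 \rho_n=2^{-n}\rho,\qquad\chi_n=\chi_{x,\rho_n},\qquad
 k_n=k+(1-2^{-n})h\in I,\qquad r_n=(w-k_n)_+ .
\]
Starting from $s_0=s$, we choose times $s_n\in[t-2\rho_n^2,t-\rho_n^2]$ inductively, and we set
\[
 Y_n=\rho_n^{-d}\int_\Omega r_n^2(s_n)\chi_n .
\]
The interval for $s_{n+1}$ lies in $[s_n,t]$ and has length $\rho_n^2/4$. By \eqref{eq:energy} it
contains a time $s_{n+1}$ at which
\[
 \rho_n^{-d}\int_\Omega\bigl(r_n^2+\rho_n^2|\nabla r_n|^2\bigr)\chi_n\le5C_0Y_n .
\]
At this time, \eqref{eq:sobolev} for $g=r_n\chi_n^{1/2}$ gives
$\rho_n^{-d}\int_\Omega r_n^q\chi_n^{q/2}\le CY_n^{1+1/d}$. By \eqref{eq:weight} and $q\le4$, we
have $\chi_{n+1}\le e^2\chi_n^2\le e^2\chi_n^{q/2}$. Where $r_{n+1}>0$ we have
$r_n\ge2^{-n-1}h$, so $r_{n+1}^2\le(2^{n+1}/h)^{2/d}r_n^q$. Consequently
\[
 Y_{n+1}\le C(4^nh^{-2})^{1/d}\,Y_n^{1+1/d}.
\]
In terms of $Z_n:=4^nh^{-2}Y_n$, this says $Z_{n+1}\le C_2Z_n^{1+1/d}$ with $C_2=C_2(\Omega,C_0)$.

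If $Z_0\le C_2^{-d}$, then $Z_n\le C_2^{-d}$ for all $n$. But $w$ is continuous at $(t,x)$, so for
large $n$ we have $r_n(s_n)\ge h/2$ on $B_{\rho_n}(x)\subset\Omega$, which forces $Z_n\to\infty$.
Hence $Z_0>C_2^{-d}$. This is the assertion, with $C_1=4C_2^d$.
\end{proof}

\begin{proposition}[Terminal continuity]\label{prop:continuity}
The function $w$ extends continuously to $[t_*,T]\times\overline\Omega$.
\end{proposition}

\begin{proof}
Fix $x_0\in\overline\Omega$. Let $M$ and $m$ be the upper and lower limits of $w(t,x)$ as
$(t,x)\to(T,x_0)$. It suffices to prove $M=m$, so suppose $M>m$. Write
\[
 \chi_\rho=\chi_{x_0,\rho},\qquad D_R=\Omega\cap B_R(x_0),\qquad S_\rho=(T-2\rho^2,T-\rho^2).
\]

\emph{Step 1: values close to $M$ and to $m$ occupy a fixed fraction of every slice.}
We claim that there are constants $\kappa,L,C_3>0$ with the following property. For each
$0<\eps\le(M-m)/2$ and all sufficiently small $\rho$, depending on $\eps$,
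\begin{gather}
 |\{w(s)>M-\eps\}\cap D_{L\rho}|\ge\kappa\rho^d,\qquad
 |\{w(s)<m+\eps\}\cap D_{L\rho}|\ge\kappa\rho^d\qquad(s\in S_\rho),\label{eq:density}\\
 \rho^{-d}\int_{S_\rho}\!\int_\Omega|\nabla(w-M+\eps)_+|^2\chi_\rho\le C_3\eps^2 .
 \label{eq:gradient}
\end{gather}
Let $r=(w-M+\eps)_+$; note that $M-\eps\in I$. The function $r$ is bounded, and $r\le2\eps$ near
$(T,x_0)$. Outside any neighborhood of $x_0$, the weight $\rho^{-d}\chi_\rho$ tends uniformly to
zero. Hence, as $\rho\to0$, uniformly for $T-2\rho^2\le s<T$,
\begin{equation}\label{eq:upper}
 \rho^{-d}\int_\Omega r^2(s)\chi_\rho\le4\eps^2\rho^{-d}\int_{\{r(s)>0\}}\chi_\rho+o(1).
\end{equation}
Since $\rho^{-d}\int_\Omega\chi_\rho\le\int_{\R^d}e^{-|\xi|}\dd\xi$, inequality \eqref{eq:energy}
with $s=T-2\rho^2$ gives \eqref{eq:gradient}.

Next fix $\rho$ and $s\in S_\rho$. Apply Lemma~\ref{lem:pointwise} with $k=M-\eps$ along points
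$(t,x)\to(T,x_0)$ at which $w(t,x)\to M$. In the limit,
\[
 \eps^2\le C_1\rho^{-d}\int_\Omega r^2(s)\chi_\rho .
\]
Put $\kappa=1/(16C_1)$. For small $\rho$, this and \eqref{eq:upper} give
$\rho^{-d}\int_{\{r(s)>0\}}\chi_\rho\ge2\kappa$. Choose $L$ with
$\int_{|\xi|>L}e^{-|\xi|}\dd\xi\le\kappa$. Then the complement of $D_{L\rho}$ contributes at most
$\kappa$, and $\chi_\rho\le1$ yields the first bound in \eqref{eq:density}. The second is the same
bound for $-w$.

\emph{Step 2: the transition from $m$ to $M$ costs too much energy.}
Fix an integer $N\ge1$, put $\eps_n=2^{-n}(M-m)$, and define
\[
 g=\sum_{n=1}^N\min\Bigl\{\frac{2}{\eps_n}(w-M+\eps_n)_+,\,1\Bigr\}.
\]
Take $\rho$ so small that Step~1 applies to $\eps_1,\dots,\eps_{N+1}$. The constants below depend
on neither $N$ nor $\rho$. The gradient of the $n$th summand vanishes almost everywhere outside
the set $\{M-\eps_n<w<M-\eps_{n+1}\}$. These sets are disjoint, so \eqref{eq:gradient} gives
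\begin{equation}\label{eq:linear-growth}
 \rho^{-d}\int_{S_\rho}\!\int_\Omega|\nabla g|^2\chi_\rho\le4C_3N .
\end{equation}
On the other hand, there is $K\ge1$ such that, for all small $R$,
\[
 \min_{c\in\R}\int_{D_R}|g-c|^2\le CR^2\int_{D_{KR}}|\nabla g|^2 .
\]
This is Poincar\'e's inequality on a ball if $x_0\in\Omega$, and on a half-ball, transported by one
boundary chart, if $x_0\in\partial\Omega$. We use it with $R=L\rho$, decreasing $\rho$ if
necessary. Now $g=0$ where $w<m+\eps_1$, and $g=N$ where $w>M-\eps_{N+1}$. Moreover
$\chi_\rho\ge e^{-1-KL}$ on $D_{KL\rho}$. By \eqref{eq:density},
\[
 \tfrac14\kappa\rho^dN^2\le C\rho^2\int_\Omega|\nabla g(s)|^2\chi_\rho
 \qquad\text{for every }s\in S_\rho .
\]
Integrating over $S_\rho$, which has length $\rho^2$, and using \eqref{eq:linear-growth}, we get
$N^2\le CN$. This is false for large $N$.
\end{proof}

\section{Continuation and global existence}\label{sec:continuation}

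It is classical that small oscillation allows quadratic gradient terms to be absorbed by
interpolation; compare \cite{LSU} and the continuation criteria in \cite{Amann,Le}. Here only
scalar equations are involved.

\begin{lemma}[Maximal regularity up to the terminal time]\label{lem:roots-regular}
In case \textup{(B)}, $U:=(u,v)$ belongs to $\E(t_*,T)$.
\end{lemma}

\begin{proof}
By Propositions~\ref{prop:energy} and~\ref{prop:continuity}, $U$ extends continuously to
$[t_*,T]\times\overline\Omega$. Expanding \eqref{eq:root} and dividing by $z-w$ shows that each
root satisfies
\[
 |w_t-z^{-1}\Delta w|\le C|\nabla U|^2,\qquad\partial_\nu w=0 .
\]
The coefficient $z^{-1}$ is positive and continuous on the closed cylinder. Thus
Proposition~\ref{prop:linear} gives, with $C$ independent of $T'\in(t_*,T)$,
\begin{equation}\label{eq:MR}
 \|U\|_{\E(t_*,T')}\le C+C\bigl\||\nabla U|^2\bigr\|_{L_p((t_*,T')\times\Omega)} .
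\end{equation}
Given $\eps>0$, choose a polynomial map $\psi(t,x)$ with $|U-\psi|\le\eps$ on
$[t_*,T]\times\overline\Omega$. The Gagliardo--Nirenberg inequality
$\|\nabla g\|_{2p}^2\le C\|g\|_\infty\|g\|_{W_p^2}$ on $\Omega$ \cite{Nirenberg}, applied to
$g=U(t)-\psi(t)$, yields
\[
 \bigl\||\nabla U(t)|^2\bigr\|_p\le C\eps\|U(t)\|_{W_p^2}+C_\eps,\qquad t_*\le t<T,
\]
with $C$ independent of $\eps$. The left side of \eqref{eq:MR} is finite, so for small $\eps$ we can
absorb the gradient term. The resulting bound is independent of $T'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have assumed $T=T_{\max}<\infty$. In both cases of Section~\ref{sec:spectral},
\[
 \Lambda,\Pi\in\E(t_*,T).
\]
In case (A) this follows from Proposition~\ref{prop:linear} for $\ell_2\Lambda_t=\Delta\Lambda$,
together with $\Pi=\ell_2\Lambda-\ell_2^2$. In case (B) it follows from
Lemma~\ref{lem:roots-regular}, since $\Lambda=u+v$ and $\Pi=uv$. Now write \eqref{eq:yi} as
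\[
 \partial_ty_i-\frac{\ell_i}{\Pi}\Delta y_i
 -\Bigl(\nabla\frac{\ell_i}{\Pi}+\frac{\nabla\Lambda}{\Pi}\Bigr)\cdot\nabla y_i
 =y_i\Div\frac{\nabla\Lambda}{\Pi},\qquad\partial_\nu y_i=0 .
\]
The leading coefficient is positive and continuous on $[t_*,T]\times\overline\Omega$, and the drift
is bounded. The right side lies in $L_p((t_*,T)\times\Omega)$, because $0\le y_i\le1$.
Proposition~\ref{prop:linear} gives $y\in\E(t_*,T)$.

Hence $y(t)$ converges in $W_p^{2-2/p}(\Omega)$ as $t\uparrow T$, and the limit satisfies
\eqref{eq:data}. Proposition~\ref{prop:local} provides a strong solution starting from this limit
at time $T$. Joined to $y$, it is a strong solution on a longer interval, contrary to the
maximality of $T$. Therefore $T_{\max}=\infty$. Uniqueness, nonnegativity, classical regularity and
strict positivity are part of Proposition~\ref{prop:local}.
\end{proof}

\section{Concluding remarks}

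The integration by parts in \eqref{eq:identity} uses that there is just one other root, and that
its gradient enters with a coefficient depending only on $w$. We do not claim that this step
extends to the systems with more species studied in \cite{BotheAdditive,BotheDarken}.
Proposition~\ref{prop:continuity}, however, applies to any scalar function satisfying
\eqref{eq:energy}.

The continuity argument is qualitative. It proves Theorem~\ref{thm:main} in full, but it does not
reproduce the intermediate H\"older and gradient estimates of \cite{BotheTernary}, which the
theorem does not require.

\begin{thebibliography}{99}\small

\bibitem{Amann}
H.~Amann, Dynamic theory of quasilinear parabolic systems III. Global existence,
\emph{Math. Z.} 202 (1989), 219--250.

\bibitem{Bothe2011}
D.~Bothe, On the Maxwell--Stefan approach to multicomponent diffusion, in
\emph{Parabolic Problems}, Birkh\"auser, Basel, 2011, 81--93.

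\bibitem{BotheAdditive}
D.~Bothe, Global strong solutions for Maxwell--Stefan diffusion with additive friction
coefficients, arXiv:2609.06732 (2026).

\bibitem{BotheTernary}
D.~Bothe, Global strong solutions for the ternary Maxwell--Stefan diffusion system,
arXiv:2610.00162 (2026).

\bibitem{BotheDarken}
D.~Bothe, Global strong solutions for the affine Darken class of Maxwell--Stefan diffusion
systems, arXiv:2610.00166 (2026).

\bibitem{BotheDarcy}
D.~Bothe, Global classical solutions for ternary Darcy--Maxwell--Stefan diffusion on impermeable
domains, arXiv:2611.39818 (2026).

\bibitem{BD}
D.~Bothe and P.-\'E.~Druet, On the structure of continuum thermodynamical diffusion fluxes: a novel
closure scheme and its relation to the Maxwell--Stefan and the Fick--Onsager approach,
\emph{Internat. J. Engrg. Sci.} 184 (2023), 103818.

\bibitem{BGS}
L.~Boudin, B.~Grec and F.~Salvarani, A mathematical and numerical analysis of the Maxwell--Stefan
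diffusion equations, \emph{Discrete Contin. Dyn. Syst. Ser. B} 17 (2012), 1427--1440.

\bibitem{BRZ}
M.~Braukhoff, C.~Raithel and N.~Zamponi, Partial H\"older regularity for solutions of a class of
cross-diffusion systems with entropy structure, \emph{J. Math. Pures Appl.} 166 (2022), 30--69.

\bibitem{CV}
L.~Caffarelli and A.~Vasseur, Drift diffusion equations with fractional diffusion and the
quasi-geostrophic equation, \emph{Ann. of Math.} 171 (2010), 1903--1930.

\bibitem{DG}
E.~De Giorgi, Sulla differenziabilit\`a e l'analiticit\`a delle estremali degli integrali multipli
regolari, \emph{Mem. Accad. Sci. Torino Cl. Sci. Fis. Mat. Nat.} (3) 3 (1957), 25--43.

\bibitem{DHP}
R.~Denk, M.~Hieber and J.~Pr\"uss, Optimal $L^p$-$L^q$-estimates for parabolic boundary value
problems with inhomogeneous data, \emph{Math. Z.} 257 (2007), 193--224.

\bibitem{Guerand}
J.~Guerand, Quantitative regularity for parabolic De Giorgi classes, arXiv:1903.07421 (2019).

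\bibitem{HMPW}
M.~Herberg, M.~Meyries, J.~Pr\"uss and M.~Wilke, Reaction-diffusion systems of Maxwell--Stefan type
with reversible mass-action kinetics, \emph{Nonlinear Anal.} 159 (2017), 264--284.

\bibitem{JS}
A.~J\"ungel and I.~V.~Stelzer, Existence analysis of Maxwell--Stefan systems for multicomponent
mixtures, \emph{SIAM J. Math. Anal.} 45 (2013), 2421--2440.

\bibitem{KM}
T.~Kilpel\"ainen and J.~Mal\'y, The Wiener test and potential estimates for quasilinear elliptic
equations, \emph{Acta Math.} 172 (1994), 137--161.

\bibitem{LSU}
O.~A.~Ladyzhenskaya, V.~A.~Solonnikov and N.~N.~Ural'tseva, \emph{Linear and Quasi-linear Equations
of Parabolic Type}, Amer. Math. Soc., Providence, 1968.

\bibitem{Le}
D.~Le, Global existence and regularity results for strongly coupled nonregular parabolic systems
via iterative methods, arXiv:1409.4633 (2014).

\bibitem{Nirenberg}
L.~Nirenberg, On elliptic partial differential equations,
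\emph{Ann. Scuola Norm. Sup. Pisa} (3) 13 (1959), 115--162.

\end{thebibliography}

\end{document}
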